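# Minimal time for the optical generation of GHZ states of excitons in $N$ coupled quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quickly global light pulses can take $N$ equally coupled quantum dots from the exciton vacuum to a Greenberger-Horne-Zeilinger state. For interdot coupling $W$ and any fixed fidelity strictly between $1/2$ and $1$, the minimal time is $(2+o(1))\ln N/(NW)$. A pulse sequence attaining this time is constructed, with no ancilla, no addressing of single dots and no tuning of the coupling. If the constant 2 is replaced by any smaller number, no pulses of any shape or strength give a fidelity above $1/2+o(1)$.

## I. Introduction

Greenberger-Horne-Zeilinger (GHZ) states are a basic resource for precision measurement [1] and multiparty communication [2]. Their sensitivity to noise grows with the number of qubits, so the time needed to prepare them limits the size that can be reached.

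Optically driven quantum dots (QDs) were proposed for this task by Quiroga and Johnson [3]. Reina, Quiroga and Johnson [4] solved the dynamics of two and three dots under a constant pulse and obtained pulse lengths for Bell and GHZ states. Their Hamiltonian is that of a driven collective spin with one-axis twisting, and it has been studied for large $N$ in other settings. Agarwal *et al.* and Mølmer and Sørensen [5] showed that free twisting produces a GHZ state in a time $\pi/(2W)$. Micheli *et al.* [6] used an unstable fixed point to obtain broad cat-like states in a time of order $\ln N/(NW)$, and Muñoz-Arias *et al.* [7] analysed the speed of this mechanism semiclassically. Zhang *et al.* [8] obtained more concentrated GHZ-like states on the same time scale by periodic driving. High fidelities have been found numerically by Lapert *et al.* [9], and by Wen and Liu [10], whose bounded pulses last $4.7N^{1/3}/(NW)$.

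Stronger results are known when the couplings can be programmed and a control qubit can be singled out. Yin [11] gave a numerically accurate GHZ encoding in time $O(\log^2N/N)$ and a lower bound of order $\log N/N$. He later proved that time $N^{-1+\delta}$ suffices with multi-body couplings [12]. Most recently, Shou *et al.* [13] proved that two-body couplings achieve fidelity $1-o(1)$ in time $O(\log N/N)$. Their protocol, the closest earlier result, uses a control qubit and two separately addressed registers, and it leaves the optimal constant undetermined.

Here we return to the fixed coupling and global illumination of Ref. [4]. We prove that these resources already give fidelity tending to one in time $O(\ln N/N)$, and we find the exact constant by proving a matching lower bound. This bound is twice the time at which macroscopic fluctuations first appear.

Section II presents the model, the pulse sequence and the lower bound. Their consequences are discussed in Section III. Section IV examines the requirements for using the scheme in quantum information processing, and Section V concludes.

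## II. Generation of GHZ states in $N$ optically-driven quantum dots

In the rotating frame, the Hamiltonian of Refs. [3,4] is ($\hbar=1$)

$$H(t)=\Delta(t)J_z+W(J^2-J_z^2)+A(t)J_++A^*(t)J_- .\tag{1}$$

The coupling $W>0$ is fixed. The detuning $\Delta$ and amplitude $A$ are arbitrary piecewise continuous functions, with no bound on their size. Starting from the vacuum, the system stays in the $J=N/2$ subspace, spanned by the symmetric $n$-exciton states $|n\rangle$.

Let $\wp(GHZ)$ be the probability of finding $(|0\rangle+e^{i\varphi}|N\rangle)/\sqrt2$. Let $T_N(F)$ be the infimum of the durations of pulses that give $\wp(GHZ)\ge F$. We will show that, for every $\varphi$,

$$\boxed{\ \lim_{N\to\infty}\frac{NW\,T_N(F)}{\ln N}=2\qquad\text{for all }\tfrac12<F<1.\ }\tag{2}$$

Subsections A–C give the upper bound and Subsections D–E the lower bound. Unless stated otherwise, $O$ and $o$ refer to $N\to\infty$ with all other parameters fixed, and $C,c$ are positive constants independent of $N$.

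We use the reduced variables $h=2/(N+1)$, $\mathbf w=h\mathbf J$, $s=(N+1)Wt$ and $L=\ln N$. Up to a constant, Eq. (1) becomes

$$H(s)=-\frac{w_z^2}{2h}+\boldsymbol\Omega(s)\cdot\mathbf J ,\tag{3}$$

where $\boldsymbol\Omega$ is arbitrary. We have $\|w_\alpha\|<1$ and

$$f(w_z)w_\pm=w_\pm f(w_z\pm h),\qquad w_\mp w_\pm=1-(w_z\pm h/2)^2 .\tag{4}$$

Short, strong pulses give arbitrary rotations. Alternating them with free evolution gives, by the Lie-Trotter formula, any Hamiltonian $-\sum_ic_i(\mathbf e_i\cdot\mathbf w)^2/2h$ plus linear terms, where the $\mathbf e_i$ are unit vectors and $c_i\ge0$ (compare Ref. [14]). Each unit of such evolution takes a time $\sum_ic_i$. Since $\mathbf w^2$ is constant, $e^{iyQ(\mathbf w)/h}$ takes time $O(|y|)$ for any fixed Hermitian quadratic $Q$. In particular, reversing the sign of the twisting doubles its duration. At each $N$ the errors and extra durations of these operations can be made arbitrarily small, so we omit them.

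Both bounds use the equation for fluctuations about a classical trajectory. In the frame rotating with $\boldsymbol\Omega$, the Hamiltonian is $-(\mathbf e(s)\cdot\mathbf w)^2/2h$ with $|\mathbf e|=1$, and the Heisenberg equation is $\dot{\mathbf w}=\frac12\{\mathbf e\cdot\mathbf w,\mathbf w\times\mathbf e\}$. Let $\mathbf m(s)$, with $|\mathbf m|\le1$, be a c-number solution of this equation. Let $\Xi_k$ be the array of all ordered products of $k$ components of $\mathbf w-\mathbf m$. Then

$$\dot\Xi_k=\mathcal A_k\Xi_k+\mathcal B_k\Xi_{k+1},\tag{5}$$

where $\mathcal A_k,\mathcal B_k$ are scalar matrices with absolute row sums at most $C_0k$, and $C_0$ is an absolute constant. Each factor has norm at most 2. Taking the maximum over entries, Gronwall's inequality therefore gives, for any vector $\psi$,

$$\|\Xi_k(s')\psi\|\le e^{3C_0k|s'-s|}\,\|\Xi_k(s)\psi\|.\tag{6}$$

### A. Phase gates that depend on the exciton number

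Let $I\subset(-1,1)$ be a finite union of disjoint closed intervals, and fix $\mu,\delta>0$. Let $f$ be holomorphic in a fixed complex neighbourhood of $I$ and real on the real axis. It may depend on $N$ but must be uniformly bounded. We show that

$$\exp\!\big[ih^{\mu}f(w_z)/h\big]\tag{7}$$

*can be applied in a time at most $\delta L$, with error $o(1)$ on states supported in $w_z\in I$.* The reason is that a $K$-exciton transition resolves $w_z$ in a time $K$ times shorter than a single-exciton transition does.

Consider sums of boundedly many terms $w_\pm^qf_q(w_z)$, with $q$ bounded, where each derivative of $f_q$ is bounded on bounded intervals by a power of $L$. By Eq. (4), reordering a product of two such terms only shifts arguments by $O(h)$. This class is therefore closed under $h^{-1}[\cdot,\cdot]$. For Hermitian $Y_i$ in the class, every nested commutator of the $X_i=iY_i/h$ of fixed length has norm at most $h^{-1}L^{C}$.

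For such generators and small $y$ we use two product formulas. Each exists with arbitrarily high order $l$ and has error

$$O\big(|y|^{l+1}h^{-1}L^{C}\big).\tag{8}$$

*Sums.* Suzuki's formula [15] approximates $\exp(y\sum_iX_i)$ by sweeps through the factors $e^{cyX_i}$ ($c$ real) in increasing or decreasing order of $i$. The number of sweeps depends only on $l$. The error is at most $C_l|y|^{l+1}$ times the sum of the norms of all nested commutators of length $l+1$ [16]. For $O(L)$ terms this gives Eq. (8).

*Commutators* (compare Ref. [17]). Let $\Lambda$ be a fixed homogeneous real Lie polynomial of degree $d$ in the $X_i$. Then $e^{y^d\Lambda}$ is approximated by a product $P(y)$ of factors $e^{cyX_i}$ whose number and real coefficients depend only on $\Lambda$ and $l$. Indeed, the free nilpotent Lie group of step $l$ is generated by the one-parameter subgroups of its generators. Writing $e^\Lambda$ as such a product and rescaling gives equality of formal series through order $y^l$. Now expand the logarithmic derivative of $e^{-y^d\Lambda}P(y)$ by Taylor's formula, one conjugation at a time. The terms of order below $y^l$ cancel, and the remainders are unitary conjugates of nested commutators of bounded length. Integration gives Eq. (8).

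We first construct $K$-exciton gates. With $Y=\frac12\{w_+,w_z\}$, Eq. (4) gives $h^{-1}[Y,w_+^q]=qw_+^{q+1}$. Hence $i(w_+^K+w_-^K)/h$ is a real Lie polynomial of degree $K$ in linear and quadratic generators. By the commutator formula and a rotation about $z$, the gate $\exp[i(yw_+^K+\mathrm{h.c.})/h]$ takes time $O(|y|^{1/K})$. If $|y|=O(h^{\mu/2})$, its error can be made smaller than any fixed power of $h$.

Next, free evolution $\mathcal T_t=e^{itw_z^2/2h}$ satisfies

$$\mathcal T_t\,w_+^K\,\mathcal T_t^\dagger=w_+^K\,e^{itK(w_z+Kh/2)} .\tag{9}$$

Let $g(z)=\sum_{|k|\le2\nu}g_ke^{ikz}$ be real, with bounded coefficients and $\nu=O(L)$, and put $E=w_+^Kg(w_z)$. By Eq. (9), the Hermitian and anti-Hermitian parts of $E$ are sums of $K$-exciton generators conjugated by $\mathcal T_{k/K}$. In one Suzuki sweep through such a sum, consecutive twists combine. The sweep thus takes time at most $16\nu/K+o(1)$, including the cost of reversal.

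Finally, put $\varrho(z)=\prod_{i=0}^{K-1}[1-(z+(i+\frac12)h)^2]$. Equation (4) gives

$$h^{-1}[w_-^K,E]=\frac{(\varrho g)(w_z)-(\varrho g)(w_z-Kh)}{h}\equiv\tilde f(w_z).\tag{10}$$

This operator is Hermitian. Hence $i\tilde f/h$ is a real Lie polynomial of degree two in the four generators formed from the Hermitian and anti-Hermitian parts of $E$ and $w_+^K$. Apply the commutator formula with $y=h^{\mu/2}$ and $l>2/\mu$, and then Suzuki's formula to each factor. This gives $e^{ih^\mu\tilde f/h}$ with error $o(1)$ in $M_\mu$ sweeps, where $M_\mu$ *does not depend on $K$*.

It remains to choose $g$. Take $r<1$ so small that the closed complex $4r$-neighbourhoods of the components of $I$ are disjoint, lie in the domain of $f$, and avoid $\pm1$. On the $3r$-neighbourhoods define

$$g_*(z)=\frac{1}{K\varrho(z)}\int^{z+Kh/2}f(z')\,dz' ,$$

with a fixed real lower limit in each component. Extend $g_*$ by zero to the rest of $[-\pi,\pi]$, and then periodically. Convolve it with the sinc-Gaussian kernel $e^{-\nu x^2/2}\sin(\nu x)/(\pi x)$, familiar from sampling theory, where $\nu=\lceil6L/r^2\rceil$.

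At real points within $r$ of $I$, the convolution equals $g_*+O(e^{-\nu r^2/2})$. The region $|x|>r$ contributes only to this error. For $|x|<r$, move the terms $e^{\pm i\nu x}$ to the upper and lower semicircles, where $|e^{\pm i\nu x-\nu x^2/2}|\le e^{-\nu r^2/2}$. The pole at $x=0$ supplies $g_*$.

The Fourier multiplier of the kernel is at most 1, and at most $e^{-(|k|-\nu)^2/2\nu}$ for $|k|>\nu$. Truncation at $|k|\le2\nu$ therefore gives an admissible $g$ with $g=g_*+O(h^3)$ near $I$. By Eq. (10), $\tilde f$ on $I$ is the average of $f$ over a centred interval of length $Kh$, up to $O(h^2)$. Thus $\tilde f=f+O(h^2)$, as required.

The total time is at most $16M_\mu\nu/K+o(1)$. Neither $M_\mu$ nor $\nu$ depends on $K$, so this is below $\delta L$ for a large fixed $K$.

### B. Stretching of a coherent state by a constant pulse

The resonant pulse $A=-(N+1)W/4$ gives the twist-and-turn Hamiltonian of Refs. [6,7],

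$$H_0=-(w_z^2+w_x)/2h .$$

Label amplitudes by the eigenvalue $z$ of $w_z$, and put $c(z)=\sqrt{1-z^2}$. Then

$$(H_0\psi)(z)=-\frac1{2h}\Big[z^2\psi(z)+\tfrac12\sum_\pm c(z\pm h/2)\,\psi(z\pm h)\Big].\tag{11}$$

In the coordinates $m_z=z$, $m_x+im_y=c(z)e^{-ip}$, the classical Hamiltonian is $\mathcal E=-\frac12[z^2+c(z)\cos p]$. It has a saddle at $z=p=0$ with exponents $\pm\frac12$. The unstable curve is $p=\arcsin z$. The stable curve is $p=-\arcsin z$, and it passes through both poles $z=\pm1$.

By Moser's theorem [18], an analytic Hamiltonian with one degree of freedom is a function of $uv$ in suitable analytic canonical coordinates near a non-degenerate saddle. After rescaling $u$ and $v$, the flow is

$$(u,v)\mapsto\big(ue^{s\omega(uv)},\,ve^{-s\omega(uv)}\big),\qquad\omega(0)=\tfrac12,\tag{12}$$

with $z=Z(u,v)=u+v+\dots$ and $p=u-v+\dots$. We work in a fixed neighbourhood where $\partial_uZ$, $\partial_vZ$ and $\partial u/\partial p$ exceed a positive constant.

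A curve $p=S'(z)$ with a parameter $x$, together with a profile $\alpha(x)$, defines the WKB state

$$\psi(z)=\sqrt h\,a(z)e^{iS(z)/h},\qquad a=\alpha(x)\,|dx/dz|^{1/2}.\tag{13}$$

Let the curve move with the classical flow, each point keeping its label $x$. While it remains a graph, we have $\partial_sS=-\mathcal E(z,S')$ for a suitable additive constant in $S$. We also have $\partial_sa=-\mathcal Va'-\frac12\mathcal V'a$, where $\mathcal V=\frac12c(z)\sin S'$. These equations cancel the terms of order $h^{-1}$ and $h^0$ in the Taylor expansion of Eq. (11). If $a$ is supported away from the poles in an interval of length $\sigma\ge h$, the remainder obeys

$$\|(i\partial_s-H_0)\psi\|\le Ch\,\sigma^{1/2}\big(1+\sup|S''|+\sup|S'''|\big)^2\max_{k\le2}\sup|a^{(k)}| .\tag{14}$$

The time integral of this quantity bounds the error of the WKB evolution.

We now follow a coherent state until it takes the form (13), in the spirit of Refs. [19,20]. For bounded times it remains Gaussian. If its classical centre $(z_c,p_c)$ is away from the poles at the time considered, then up to a phase and an $o(1)$ error in norm,

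$$\psi(z)\propto e^{ip_cz/h}\,e^{i\Gamma X^2/2},\qquad X=(z-z_c)/\sqrt h .\tag{15}$$

Here $\Gamma=\delta p/\delta z$ is the slope of a complex tangent vector carried by the linearized flow.

To see this, note that a coherent state has $\|\Xi_k\psi\|=O(h^{k/2})$ and is annihilated by one complex linear form in $\mathbf w-\mathbf m$. By Eqs. (5) and (6), these estimates persist, and the transported form annihilates the state up to $O(h)$. Remove the factor $e^{ip_cz/h}$ and interpolate the amplitudes linearly in $X$. The estimate for $k=1$ bounds both $X$ and $\partial_X$ on this function in $L^2$, so the sequence is precompact. Every limit is annihilated by $-i\partial_X-\Gamma X$, which proves Eq. (15).

Suppose that at some moment, which we call $s=0$, the centre is at $(u,v)=(x_c\sqrt h+O(h),v_0)$ with $v_0$ small. Take as reference curve the image of the line $(x\sqrt h,v_0)$ under Eq. (12). In terms of $\zeta=x\sqrt h\,e^{s/2}$ it is

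$$(u,v)=(\zeta,0)+O(se^{-s/2}),\tag{16}$$

uniformly for large $s$ and for $\zeta$ in a fixed complex disc. It is therefore a graph, and Cauchy's estimates bound $S''$ and $S'''$. For a smooth, compactly supported profile, take $\sigma$ of order $\sqrt h\,e^{s/2}$. Then $|a^{(k)}|\le C\sigma^{-k-1/2}$, so the right side of Eq. (14) is at most $Ce^{-s}$. The error accumulated after a large time $s_0$ is at most $Ce^{-s_0}$, with $C$ independent of $s_0$.

At the fixed time $s_0$ we use Eq. (15). Write the complex tangent vector at $s=0$ as $(\delta u,\delta v)=(1,\gamma_0)$. Let $z_u,z_v,p_u,p_v$ be the derivatives of the position at time $s_0$ with respect to the initial $(u,v)$, in the limit $N\to\infty$. Their determinant $D_0=z_up_v-z_vp_u$ does not depend on $s_0$, and Eq. (12) gives $z_v/z_u=O(e^{-s_0})$. Since $S''=p_u/z_u$ at the centre,

$$\Gamma-S''=\frac{\gamma_0D_0}{z_u(z_u+\gamma_0z_v)}=\frac{\gamma_0D_0}{z_u^2}\big[1+O(e^{-s_0})\big].$$

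Also $X=z_u(x-x_c)+o(1)$. Hence, up to an error $O(e^{-s_0})+o(1)$, the state is a WKB state with the normalized profile

$$\alpha(x)\propto\exp\big[i\gamma_0D_0(x-x_c)^2/2\big],\tag{17}$$

whose width does not depend on $x_c$.

Let $\tilde\alpha$ be a smooth, compactly supported approximation of $\alpha$. Let $b>0$ be small enough that $b\,\mathrm{supp}\,\tilde\alpha$ lies inside the disc of Eq. (16), and set

$$s_1=\ln(b^2/h)=L+O(1).\tag{18}$$

We let $N\to\infty$ and then $s_0\to\infty$. *At time $s_1$ the state is, up to a phase, within $\|\alpha-\tilde\alpha\|+o(1)$ of the WKB state with profile $\tilde\alpha$ on a curve $(u,v)=(bx,0)+O(\sqrt h\,L)$.* The estimate on the curve also holds for complex $x$.

### C. Generation of the GHZ state

We apply this result three times. A $\pi/2$ pulse takes the vacuum to the coherent state at the saddle. Evolution for time $s_1$ then gives a centred Gaussian profile $\alpha_0$ on the curve $(bx,0)$.

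For the states $|N\rangle$ and $|0\rangle$, labelled $+$ and $-$, consider

$$V=e^{-iH_0s_1}\,\mathcal T_{\lambda\sqrt h}\;e^{-iH_0s_*}.$$

The fixed time $s_*$ brings both poles along the stable curve to points close to the saddle. Switching off the laser for a time $\lambda\sqrt h$ changes $p$ by $\lambda\sqrt h\,z$, which moves them to opposite sides of that curve. The resulting profiles $\alpha_\pm$ have centres $\pm c_\pm\lambda$ with $c_\pm>0$, and widths independent of $\lambda$.

Both $H_0$ and $w_z^2$ are real symmetric matrices. The transpose $V^T$ is thus the same sequence of pulses in the opposite order, and it has the same duration. Moreover,

$$V^T\,\overline{V|n\rangle}=|n\rangle ,\tag{19}$$

where the bar denotes complex conjugation. Conjugation sends $p$ to $-p$, so $\overline{V|N\rangle}$ and $\overline{V|0\rangle}$ lie along the stable curve. We must convert one Gaussian on the unstable curve into these two Gaussians on the stable curve, in a time small compared with $L$.

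Let $\tau_\pm$ be the increasing maps from the half-lines $\pm x>0$ onto $\mathbb R$ defined by

$$|\alpha_\pm(\tau_\pm(x))|^2\,\tau_\pm'(x)=2|\alpha_0(x)|^2 .\tag{20}$$

They are real analytic, being compositions of Gaussian distribution functions, affine maps and their inverses.

Given $\varepsilon>0$, choose compact intervals $I_\pm$ in the two open half-lines. Choose a smooth cutoff $0\le\chi\le1$, supported in their interiors, with $\|(1-\chi)\alpha_0\|<\varepsilon$. Put $\tilde\alpha_0=\chi\alpha_0$ and $\tilde\alpha_\pm=(\chi\circ\tau_\pm^{-1})\alpha_\pm$. Take $\lambda$ so large that $\tau_+(I_+)$ and $\tau_-(I_-)$ are disjoint. Then take $b$ so small that all the curves below lie in the neighbourhood of Eq. (12). Define $G_\pm$ on $I_\pm$ by

$$Z(0,G_\pm(x))=Z(b\tau_\pm(x),0).\tag{21}$$

These functions are analytic, and $G_\pm'>0$. Finally, fix $0<\delta<1/10$ and put $\kappa=h^\delta$ and $s_2=2\ln(1/\kappa)$. After the initial $\pi/2$ pulse, the protocol is

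$$U=V^T\;U_2\;e^{+iH_0s_2}\;U_1\;e^{-iH_0s_1},\tag{22}$$

where $U_1$ and $U_2$ are gates of the form (7).

The gate $U_1$ moves the two arcs $(bx,0)$, $x\in I_\pm$, to $(bx,\kappa G_\pm(x))$. As graphs over $z$, the old and new arcs differ by $O(\kappa)$ in a fixed complex neighbourhood. The required change of $S$ is therefore of the kind allowed in Subsection A. Recomputing $a$ on the new arcs changes it by $O(\kappa)$.

Under the reversed evolution the arcs become

$$(u,v)=\big(bx\,e^{-s/2},\ \kappa e^{s/2}G_\pm(x)\big),\qquad0\le s\le s_2,\tag{23}$$

up to factors $1+O(\kappa L)$ that are holomorphic in $x$. This follows from Eq. (12), because $uv=O(\kappa)$. Both coordinates increase with $x$, so

$$dz/dx\ge c\,(e^{-s/2}+\kappa e^{s/2})\ge c\sqrt\kappa .$$

Each arc thus remains a graph. The $x$-derivatives of $z$ and $p$ are bounded, so the chain rule gives $|S''|,|S'''|\le C\kappa^{-3/2}$ and $|a^{(k)}|\le C\kappa^{-9/4}$ for $k\le2$. Applying Eq. (14) to each arc, the total error of this stage is $O(h\kappa^{-6}L)=o(1)$.

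At $s=s_2$ the arcs are $(0,G_\pm(x))+O(\kappa L)$, and they lie over disjoint intervals of $z$. By Eqs. (20) and (21), the modulus of $a$ on each arc agrees, up to $o(1)$, with $2^{-1/2}$ times that of the conjugated WKB state with profile $\tilde\alpha_\pm$.

Only the phases remain to be matched. Both the actual and the desired curves are within $O(\kappa L)$ of $p=-\arcsin z$ in a fixed complex neighbourhood. The phases of the Gaussian profiles are analytic and contribute $O(h)$ to $S$. Constants of integration can be reduced modulo $2\pi h$. The phase difference is therefore of the form (7) with $\mu=\delta/2$, and $U_2$ removes it. We choose the constant on each arc to produce the relative phase $\varphi$.

By Eq. (19), the final state is within $3\varepsilon+o(1)$ of the GHZ state, up to a global phase. The duration is at most

$$2s_1+2s_2+2\delta L+O(1)=(2+6\delta)L+O(1).$$

Since $\varepsilon$ and $\delta$ are arbitrary, the upper limit in Eq. (2) is at most 2 for every $F<1$.

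### D. Growth of commutators under arbitrary pulses

We now allow any $\boldsymbol\Omega(s)$. We show that, for fixed $\gamma>0$ and $k\ge1$, the Heisenberg operators satisfy

$$\big\|\mathrm{ad}^{\,k}_{\mathbf n\cdot\mathbf J(s')}\,w_\alpha(s)\big\|\le C\big(N^\gamma e^{|s-s'|/2}\big)^k .\tag{24}$$

Here $\mathrm{ad}_XY=[X,Y]$, $\mathbf n$ is any unit vector, and $C$ does not depend on the pulse. We use a multipole expansion, as in the operator-growth bounds of Yin and Lucas [21], and keep the exact rate.

Write $O=w_\alpha(s)=\sum_\ell O_\ell$, where $O_\ell$ has rank $\ell$ with respect to $\mathbf J(s')$. Let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. As $s'$ varies, the drive preserves each $\|O_\ell\|_2$. On tensors of magnetic number $m$, the twisting acts as $\pm\frac{ih}2m\{J_z,\cdot\}$ and changes the rank by at most one. Between normalized tensors of ranks $\ell-1$ and $\ell$, the element of $\{J_z,\cdot\}$ has modulus

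$$\sqrt{\frac{(\ell^2-m^2)\,[(N+1)^2-\ell^2]}{4\ell^2-1}} .$$

For $m=0$ this is the recurrence of the discrete Chebyshev polynomials, and the Wigner-Eckart theorem gives the dependence on $m$. Since $|m|\sqrt{\ell^2-m^2}\le\ell^2/2$, the coupling between these ranks has norm at most $\ell^2/(2\sqrt{4\ell^2-1})\le(\ell+1)/4$.

Take $q\ge3$, $f_\ell=(\ell+q)!/\ell!$ and $\mathcal M=\sum_\ell f_\ell\|O_\ell\|_2^2$. Using $(\ell+1)^2\le\ell(\ell+q)$ for $\ell\ge1$, we get

$$\Big|\frac{d\mathcal M}{ds'}\Big|\le\sum_{\ell\ge1}\frac{\ell+1}2(f_\ell-f_{\ell-1})\|O_\ell\|_2\|O_{\ell-1}\|_2\le\frac q2\sum_{\ell\ge1}\sqrt{f_\ell f_{\ell-1}}\,\|O_\ell\|_2\|O_{\ell-1}\|_2\le\frac q2\mathcal M .$$

At $s'=s$ we have $\mathcal M\le(q+1)!\,(N+1)$. The part of $O$ with rank above $\ell_0=N^\gamma e^{|s-s'|/2}$ therefore has squared norm $O(N^{1-\gamma q})$. For large $q$ it is negligible in Eq. (24).

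Under rotations about $\mathbf n$, the remaining part is a trigonometric polynomial of degree at most $\ell_0$ and operator norm at most 2. Bernstein's inequality bounds its $k$th derivative by $2\ell_0^k$, which proves Eq. (24).

Now let $\phi$ be a coherent state of $\mathbf J(s')$. The corresponding lowering operator $J_-'$ annihilates $\phi$, and $\|J'_-\psi\|^2\ge N\|\psi\|^2$ for $\psi\perp\phi$. Applying this to the component of $O\phi$ orthogonal to $\phi$ bounds the standard deviation of $O$:

$$\mathrm{sd}_\phi\,w_\alpha(s)\le N^{-1/2}\|[J_-',O]\|\le CN^{\gamma-1/2}e^{|s-s'|/2}.\tag{25}$$

### E. Absence of GHZ states at earlier times

We need the following fact about one oscillator. *Let $\hat X$ be a non-constant Hermitian polynomial in $\hat x,\hat p$, with $\mathrm{ad}_{\hat X}^k\hat x=\mathrm{ad}_{\hat X}^k\hat p=0$ for some $k$. Then $\hat X$ is essentially self-adjoint on finite combinations of Fock states and has no eigenvalues.*

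This is a Hermitian version of a theorem of Dixmier [22], and we follow his degree-reduction argument. We use Rentschler's theorem [23]: the kernel of a non-zero locally nilpotent derivation of $\mathbb R[x,p]$ is $\mathbb R[\theta]$, where $\theta$ is one of a pair of generators of the ring. In particular, $\theta$ has a non-zero linear term.

Conjugate $\hat X$ by phase-space rotations and by operators $e^{iQ(\hat x)}$, with $Q$ a real polynomial, so that its degree $d$ is minimal. Let $f$ be its real Weyl symbol. Give $x$ weight 1 and $p$ weight $\beta\ge1$, and let $f_\beta$ be the part of $f$ of highest weight. Commutators reduce to Poisson brackets at highest weight, so the Poisson bracket with $f_\beta$ is a locally nilpotent derivation. Its kernel $\mathbb R[\theta]$ contains $f_\beta$ and contains the homogeneous components of each of its elements. Hence $\theta$ can be taken homogeneous, and $f_\beta$ is proportional to a power $\theta^j$.

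For $\beta=1$, a rotation makes $f_1\propto x^d$. Suppose that $f$ depends on $p$. Increase $\beta$ until a monomial containing $p$ first has weight $d$. Then $\theta$ cannot be proportional to $x$, so $\theta\propto p+c_1x^\beta$ with $c_1\neq0$ and $\beta\ge2$ an integer. The conjugation $\hat p\mapsto\hat p-c_1\hat x^\beta$ turns $f_\beta$ into a multiple of $p^{d/\beta}$ and leaves all other terms with weight below $d$. This lowers the degree, which is a contradiction.

So $\hat X$ is unitarily equivalent to a non-constant polynomial in $\hat x$. The unitaries preserve Schwartz space, in which finite Fock combinations are dense, and the stated fact follows.

We return to the dots and work in the frame of Eq. (5). Fix $0<\eta<1$ and put $\rho=\eta/5$ and $\gamma=\eta/40$. Consider any sequence of pulses with $N\to\infty$ and durations $s_f\le(2-\eta)L$. We prove:

*If the final state has overlap of modulus at least a constant $c_0>0$ with some coherent state, then every $w_\alpha$ has standard deviation $O(N^{-\rho})$ in the final state.*

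At each time $s$, either $s$ or $s_f-s$ is at most $(1-\eta/2)L$. In the first case apply Eq. (25) to $|0\rangle$. In the second apply it to the final coherent state, whose overlap with $|0\rangle$ in the Heisenberg picture is at least $c_0$. Chebyshev's inequality then shows that, in the state $|0\rangle$,

$$w_\alpha(s)\text{ lies in some interval of length }o(N^{-\rho})\text{ with probability at least }c_0^2/4.\tag{26}$$

Let $\Pi_n$ project onto $|0\rangle,\dots,|n\rangle$. Divide $[0,s_f]$ into a fixed number of equal steps of length $\Delta s\le\rho L/(10C_0)$. We prove two statements at each grid time $s$ by induction.

(a) For every $B$ there are a fixed $D$ and polynomials $P_\alpha$ of degree at most $D$ in $\mathbf J(0)$, with $N$-dependent coefficients, such that $\|(w_\alpha(s)-P_\alpha)\Pi_n\|=O(N^{-B})$ for every fixed $n$.

(b) With $m_\alpha=\langle0|w_\alpha(s)|0\rangle$, we have $\|(w_\alpha(s)-m_\alpha)\Pi_n\|=O(N^{-\rho})$ for every fixed $n$.

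Both hold at $s=0$. Note that (a) implies

$$\|(1-\Pi_{n+D})\,w_\alpha(s)\,\Pi_n\|=O(N^{-B}).\tag{27}$$

*Statements (a) and (b) at $s$ imply (a) at $s+\Delta s$.* Start the classical trajectory in Eq. (5) from the mean value $\mathbf m$ at time $s$. Applying (b) and Eq. (27) to one factor at a time gives $\|\Xi_k(s)\Pi_n\|=O(N^{-k\rho})$.

Solve Eq. (5) for $k\le\bar k$, treating $\Xi_{\bar k+1}$ as a source. This writes $\mathbf w(s+\Delta s)$ as a polynomial of degree $\bar k$ in $\mathbf w(s)$, with coefficients bounded by a power of $N$, plus a remainder. By Eq. (6), the norm of the remainder on $\Pi_n$ is at most

$$C\,\Delta s\;e^{2C_0\bar k\Delta s}\,e^{3C_0(\bar k+1)\Delta s}\,N^{-(\bar k+1)\rho}=O\big(LN^{-(\bar k+1)\rho/2}\big).$$

Choose $\bar k$ to make this $O(N^{-B})$. Then replace each $w_\alpha(s)$ by a sufficiently accurate $P_\alpha$. The replacement error is a sum of terms $w\cdots w\,(w-P)\,P\cdots P\,\Pi_n$. These are controlled by (a), because $P\cdots P\,\Pi_n$ has bounded norm and range in that of a fixed $\Pi_{n'}$. This gives (a) at $s+\Delta s$.

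*Statement (a) implies (b) at the same time.* Take $B=1$ and put $R=\|(P_\alpha-m_\alpha)\Pi_D\|$. Let $\hat n$ be the initial exciton number. Polynomials of degree at most $D$ in $\mathbf J(0)$ are spanned by

$$(J_+/\sqrt N)^i\,\hat n^j\quad\text{and}\quad\hat n^j\,(J_-/\sqrt N)^i,\qquad i+j\le D,$$

where the terms with $i=0$ are counted once. On each $\Pi_n$ these converge to the oscillator operators $\hat a^{\dagger i}\hat n^j$ and $\hat n^j\hat a^i$, which are linearly independent on $\Pi_D$. The coefficients of $P_\alpha-m_\alpha$ are therefore $O(R)$, and it suffices to prove $R=O(N^{-\rho})$.

Suppose instead that $RN^\rho\to\infty$ along a subsequence. Put $X_N=(w_\alpha(s)-m_\alpha)/R$, extended by zero to Fock space. Along a further subsequence, $X_N$ converges on every Fock state to a Hermitian polynomial $\hat X$. It is non-constant, since $\|\hat X\Pi_D\|=1$ and $\langle0|\hat X|0\rangle=0$. Because $s\le(2-\eta)L$, Eq. (24) gives

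$$\big\|\mathrm{ad}_{X_N}^k\big(J_\pm(0)/\sqrt N\big)\big\|\le CN^{1/2}\Big(\frac hR\,N^{\gamma+1-\eta/2}\Big)^k\le CN^{1/2-k\eta/4}.\tag{28}$$

This tends to zero for $k>2/\eta$. Each factor in the commutator has norm $O(N)$, and Eq. (27) holds with $B$ arbitrarily large. We may therefore insert fixed projectors between the factors and pass to the limit on each Fock state. The result is $\mathrm{ad}^k_{\hat X}\hat a=\mathrm{ad}^k_{\hat X}\hat a^\dagger=0$, so $\hat X$ has no eigenvalues.

Convergence of self-adjoint operators on a common core implies strong resolvent convergence, and hence weak convergence of spectral measures [24]. The distribution of $X_N$ in $|0\rangle$ thus converges to a distribution without atoms. Consequently, any intervals of length $o(1)$ have probability $o(1)$. This contradicts Eq. (26), and the induction is complete. Statement (b) at $s=s_f$ is the assertion we set out to prove.

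Finally, suppose that $\wp(GHZ)\ge F>1/2$ along such a sequence. Both coherent states $|0\rangle$ and $|N\rangle$ then have overlap of modulus at least $\sqrt{2F}-1>0$ with the final state. The variance of $w_z$ stays bounded away from zero, which we have just shown to be impossible. The lower limit in Eq. (2) is therefore at least 2, and Eq. (2) is proved.

## III. Results and Discussion

The vacuum itself has $\wp(GHZ)=1/2$. Equation (2) can therefore be read as a threshold for the best fidelity available within a time $c\ln N/(NW)$:

$$\lim_{N\to\infty}\ \sup\,\wp(GHZ)=\begin{cases}1/2,&c<2,\\ 1,&c>2.\end{cases}\tag{29}$$

To leading order, fidelity $0.51$ takes as long as fidelity $0.999$. Relative to the time $\pi/(2W)$ of Ref. [5], the duration is reduced by the asymptotic factor $4\ln N/(\pi N)$.

The first pulse of Eq. (22) already gives $J_z$ a variance of order $N^2$ at $s=L+O(1)$. No bound based only on the time needed to reach such a variance can give a constant above 1. Section II E explains the missing factor. Before $s=(2-\eta)L$, a state may be macroscopically broad, or it may have a finite overlap with a coherent state, but it cannot do both. The protocol spends one interval $L$ stretching the wave packet and a second refocusing its two halves.

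The same threshold holds for any fixed superposition $\beta_0|0\rangle+\beta_N|N\rangle$ with $\beta_0\beta_N\ne0$. For the construction, cut $\alpha_0$ at the point that divides its weight into $|\beta_0|^2$ and $|\beta_N|^2$, and adjust the factor 2 in Eq. (20) accordingly. Below the threshold, Section II E limits the fidelity to $\max(|\beta_0|^2,|\beta_N|^2)+o(1)$.

## IV. Quantum Information Processing with Globally Driven Dots

Five points determine how these results apply to a device.

(1) *Geometry*: Equal direct couplings are geometrically possible for at most four dots [4]. Larger $N$ requires a common mediator such as a cavity mode. The interaction in Eq. (1) has been realized in this way for atomic ensembles [25].

(2) *Optical control*: As in Refs. [11–13], the drive strength is unbounded. The two long stages need only $|A|=(N+1)W/4$, but the phase gates and the reversed stage use much stronger pulses. In practice these must remain compatible with the two-level and rotating wave approximations. The lower bound also holds for bounded pulses.

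(3) *Preparation and encoding*: The protocol prepares a known state. It does not encode an unknown qubit, as Refs. [11,13] do. The constant 2 refers to Eq. (1), and we make no claim about the constant for programmable couplings.

(4) *System size*: The results are asymptotic. We have not estimated the rate of convergence, and the constants in Section II A may be large. For moderate $N$, numerically optimized pulses [9,10] may well be preferable.

(5) *Decoherence*: Suppose that each dot decays independently at a rate $\Gamma_d$. The total dissipator has induced trace norm at most $2N\Gamma_d$, so a pulse of duration $T$ loses at most $N\Gamma_dT$ in fidelity. For the present protocol this bound is $(2+o(1))\,\Gamma_d\ln N/W$, which grows only logarithmically with the number of dots.

## V. Conclusions

The minimal time for preparing a GHZ state of $N$ equally coupled, globally driven quantum dots is $(2+o(1))\ln N/(NW)$ at every fixed fidelity strictly between $1/2$ and $1$. It is attained by stretching a wave packet with a constant resonant pulse, reshaping it in a short intermediate stage, and refocusing it with the same pulse. Below this threshold, a finite overlap with one coherent state excludes a second macroscopically distinct component. The size of the subleading term and the minimal time for fidelity exactly one are not determined here.
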